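\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,latexsym}
\usepackage{theorem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tg}{\mathfrak{t}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\op}[1]{\operatorname{#1}}
\DeclareMathOperator*{\colim}{colim}
\newenvironment{pf}{\noindent{\bfseries Proof:}\ }{\hfill$\Box$\par\medskip}

\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
{\theorembodyfont{\rmfamily} \newtheorem{rmk}[thm]{Remark}}

\begin{document}

\title{\textbf{Verdier duality and symplectic leaves in the \\
moduli of local systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}
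\maketitle

\begin{abstract}
Pantev and To\"en showed that the derived stack of $G$-local systems on
a smooth complex variety is shifted Poisson, and that prescribing the
monodromies at infinity produces symplectic leaves under a condition
called \emph{strictness}. We deduce all parts of their theorem from a
single duality statement. The stacks involved are finite limits of
classifying stacks, so that closed forms on them can be written down
directly, and strictness serves only to make a sheaf self-dual. The
argument also gives leaves when more than two boundary components meet.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $G$ be a reductive group and let $\iota: X\hookrightarrow \Xb$ be the
complement of finitely many points in a compact Riemann surface. The
$G$-local systems on $X$ form a Poisson variety, and prescribing the
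conjugacy classes of the monodromies at the punctures cuts out
symplectic pieces. There is a classical explanation for this
\cite{bg,ghjw}. The tangent space to such a piece at a generic $\rho$ is
$H^1(\Xb,\iota_*\op{ad}\rho)$, the form is the cup product, and it is
non-degenerate because the sheaf $\iota_*\op{ad}\rho$ is self-dual.

Pantev and To\"en extended the result to the derived stack $Loc_G(X)$ of
local systems on a smooth complex variety $X$ of any dimension $d$. Our
aim is to turn the classical explanation into a short proof of their
theorem \cite[Theorem~4.7, Proposition~4.13]{pt}. Let $D=\bigcup D_i$ be
the divisor at infinity in a normal crossings compactification $\Xb$. In
abridged form the statement is the following.

\begin{introthm}[Pantev--To\"en; see Theorem~\ref{main}]\
\begin{enumerate}
\item Restriction to the boundary at infinity,
$Loc_G(X)\to Loc_G(\partial X)$, is Lagrangian. Hence $Loc_G(X)$ is
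$(2-2d)$-shifted Poisson.
\item Suppose that $D$ has no triple points, and choose
$\lambda_i\in G$ such that $(\lambda_i,\lambda_j)$ is a strict pair
whenever $D_i$ crosses $D_j$. Then the derived stack
$Loc_G(X,\{\lambda_i\})$ of local systems with these monodromies at
infinity is a generalized symplectic leaf.
\end{enumerate}
\end{introthm}

In \cite{pt}, part (1) is obtained from the mapping theorems of
\cite{ptvv} and \cite{ca}. Part (2) starts from Lagrangians in the
$1$-shifted symplectic stack $[G/G]$. These are made equivariant under
loop rotation and twisted by normal circle bundles. They are then
integrated over the strata of $D$ by twisted versions of both mapping
theorems, and the results are assembled by composing Lagrangian
correspondences. Twisted mapping theorems are treated in \cite{gr,cs}.
More recently Christ and Lampetti \cite{cl} have used Calabi--Yau
structures to obtain Poisson structures on moduli of perverse sheaves,
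and symplectic leaves when the divisor is smooth.

We use none of these tools, and we construct all the Lagrangian
structures at once. Triangulate $\Xb$ and attach to each simplex the
classifying stack of the centralizer of the local monodromies. For an
open union of simplices $W$, let $L(W)$ be the limit of these stacks. A
closed $2$-form of degree $2$ on a classifying stack is just an
invariant bilinear form, with no higher homotopies. So every cycle in
$W$, even one that meets $D$, defines a closed $2$-form on $L(W)$, whose
underlying pairing is the cup product on
$R\Gamma(W,\iota_*\op{ad}\rho)$. When this sheaf is self-dual, Verdier
duality says that $L(W)\to L(\partial W)$ is Lagrangian
(Theorem~\ref{lag}). The theorem of Pantev and To\"en is this statement
for three choices of $W$.

Several ingredients have earlier sources. The computation of forms on
classifying stacks, and the integration of forms over cycles in $X$, come
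from \cite{ptvv,ca}. The real oriented blow-up, the uniqueness of
isotropic structures for degree reasons, and the reading of strictness as
a vanishing condition on a tangent complex all appear in \cite{pt}. For
curves, the derived deformation theory is described through
$\iota_*\op{ad}\rho$ in \cite{yun}. The self-duality we need is an
instance of that of intersection complexes \cite{gm}, although we prove
it directly. Shende and Takeda \cite{st} check the non-degeneracy of
Calabi--Yau structures locally, in a similar spirit.

Section~\ref{sec:1} constructs the stacks $L(W)$ and their forms, and
section~\ref{sec:2} proves the Lagrangian statement. In
section~\ref{sec:3} we match our stacks with those of \cite{pt} and
deduce the theorem. Section~\ref{sec:4} records what the same proof gives
for arbitrary normal crossings.

\subsection*{Notation and conventions}
\addcontentsline{toc}{subsection}{Notation and conventions}

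\begin{description}
\item[$G$, $\g$, $\kappa$] - a reductive group over a field $k$ of
characteristic zero, its Lie algebra, and a non-degenerate invariant
symmetric form on $\g$.
\item[$\iota:X\hookrightarrow\Xb$] - a smooth connected complex variety of
dimension $d$ and a smooth compactification, in the Euclidean topology.
The complement $D=\bigcup D_i$ has simple normal crossings. The functor
$\iota_*$ is never derived.
\item[$I(x)$, $D_I$, $D_I^o$] - the set $\{i \mid x\in D_i\}$, and the
loci where $I(x)\supset I$ and where $I(x)=I$. Thus
$D_\varnothing=\Xb$ and $D^o_\varnothing=X$.
\item[$\pi$] - the projection to $\Xb$ from its real oriented blow-up
along $D$, which replaces a local equation of each $D_i$ by its polar
coordinates. Over $D_I^o$ it is a principal $(S^1)^I$-bundle.
\item[$\lambda_i$] - elements of $G(k)$, with $\lambda_i$ and $\lambda_j$
commuting if $D_i\cap D_j\neq\varnothing$.
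\item[$\lambda_I$, $G_I$, $\g_I$] - the tuple $(\lambda_i)_{i\in I}$, its
centralizer, and the Lie algebra of the centralizer.
\item[$Loc_G(T)$] - the derived mapping stack from a space $T$ to $BG$. It
takes colimits in $T$ to limits. For $T$ of finite homotopy type its
tangent complex at $\rho$ is $R\Gamma(T,\op{ad}\rho)[1]$.
\item[$\tg_\rho F$] - the shifted tangent complex
$\mathbb{T}_{F,\rho}[-1]$ of a derived Artin stack $F$ at a point $\rho$.
Points take values in algebraically closed fields $K\supset k$.
\end{description}
Limits and colimits are $\infty$-categorical, and derived Artin stacks
are locally of finite presentation.

\section{Local systems with fixed monodromy as a finite limit}
\label{sec:1}

In this section we cover $\Xb$ by open sets on which a local system is
just a commuting tuple. We prescribe the conjugacy class of the tuple on
each of them, and glue.

\subsection{Stars and tori}

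Choose a subanalytic triangulation of $\Xb$ in which the $D_i$ are
subcomplexes \cite[\S 8.2]{ks}, and pass to its barycentric subdivision.
Simplices are understood to be open, and a subset of $\Xb$ is
\emph{\bfseries simplicial} if it is a union of simplices. Write
$\sigma\leq\tau$ when $\sigma$ is a face of $\tau$, write $I(\sigma)$ for
the value of $I(x)$ on $\sigma$, and put
$$
U_\sigma:=\bigcup_{\tau\geq\sigma}\tau, \qquad
T_\sigma:=\pi^{-1}(U_\sigma).
$$
The space $T_\sigma$ is a topological manifold with boundary, and so is
homotopy equivalent to its interior $U_\sigma-D$.

\begin{lem}\label{tori}
For $x\in\sigma$ and $I\subset I(\sigma)$, the inclusion
$\pi^{-1}(x)\subset\pi^{-1}(U_\sigma\cap D_I)$ is a homotopy equivalence.
In particular $T_\sigma\simeq (S^1)^{I(\sigma)}$.
\end{lem}
\begin{pf}
For an open set $U$ put $h(U)=\pi^{-1}(U\cap D_I)$. This is a manifold
with boundary whose interior is a torus bundle over $U\cap D_I^o$.
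Shrinking $U_\sigma$ by a homothety with center $x$ keeps each point in
its own simplex. It therefore changes neither the homotopy type of
$U_\sigma\cap D_I^o$ nor that of $h(U_\sigma)$. For a coordinate polydisc
$P$ centered at $x$, the space $h(P)$ deformation retracts to
$\pi^{-1}(x)$. Now choose $P'\subset U'\subset P\subset U_\sigma$, with
$P,P'$ such polydiscs and $U'$ a shrunken star. Since $h(P')\to h(P)$ and
$h(U')\to h(U_\sigma)$ are equivalences, so is $h(P)\to h(U_\sigma)$.
\end{pf}

Thus $\pi_1(T_\sigma)=\mathbb{Z}^{I(\sigma)}$, with basis the loops around
the $D_i$. For $\sigma\leq\tau$ the inclusion $T_\tau\subset T_\sigma$
induces the coordinate inclusion
$\mathbb{Z}^{I(\tau)}\subset\mathbb{Z}^{I(\sigma)}$, as one sees in a
polydisc around a point of $\sigma$.

Let $Y$ be a simplicial set of points which is open in some $D_I$. The
sets $U_\sigma\cap D_I$ with $\sigma\subset Y$ are contractible, and they
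form an open cover of $Y$ closed under non-empty intersections. Hence
\begin{equation}\label{eq:cover}
Y\simeq\colim_{\sigma\subset Y}\, *, \qquad
\pi^{-1}(Y)\simeq\colim_{\sigma\subset Y}\,T_\sigma .
\end{equation}

\subsection{The derived stacks $L(Y)$}

Let $I=I(\sigma)$. The truncation of $Loc_G(T_\sigma)$ is
$[\op{Hom}(\mathbb{Z}^{I},G)/G]$. The orbit of $\lambda_I$ defines a
locally closed substack
$$
B_\sigma\simeq BG_I
$$
of this truncation. For $\sigma\leq\tau$, restriction to $T_\tau$ forgets
some entries of a tuple, so it maps $B_\sigma$ to $B_\tau$. Being a
subfunctor of the truncation, $\sigma\mapsto B_\sigma$ is a functor, and
the maps $B_\sigma\to Loc_G(T_\sigma)$ are natural.

\begin{df}
For a simplicial subset $Y\subset\Xb$ we set
$$
L(Y):=\lim_{\sigma\subset Y}B_\sigma,
$$
the limit being taken in derived stacks.
\end{df}

The limit is finite, so $L(Y)$ is a derived Artin stack. If $Y$ is open
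in some $D_I$, then \eqref{eq:cover} gives a natural map
$L(Y)\to Loc_G(\pi^{-1}Y)$. For $Y$ open in $X$ we have
$B_\sigma=Loc_G(T_\sigma)$, and this map is an equivalence
$L(Y)\simeq Loc_G(Y)$.

If $W_1$ and $W_2$ are open and simplicial, a chain of simplices in
$W_1\cup W_2$ lies in whichever of the two contains its smallest member.
The nerves of the index posets therefore form a push-out, and
\begin{equation}\label{eq:mv}
L(W_1\cup W_2)\simeq L(W_1)\times_{L(W_1\cap W_2)}L(W_2).
\end{equation}

\subsection{Tangent complexes and closed forms}

Let $\A(F):=\A^{2,cl}(F)[2]$, where $\A^{2,cl}(F)$ is the complex of
closed $2$-forms of \cite{ptvv}. A map $k[m]\to\A(F)$ is then a closed
$2$-form of degree $2-m$. Taking the underlying bilinear form at a point
gives a map $\A(F)\to(\tg_\rho F\otimes\tg_\rho F)^\vee$, natural in
$(F,\rho)$.

\begin{lem}\label{bh}
For any affine algebraic group $H$ with Lie algebra $\mathfrak{h}$, the
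complex $\A(BH)$ has no negative cohomology, and
$H^0\A(BH)=\op{Sym}^2(\mathfrak{h}^\vee)^H$.
\end{lem}
\begin{pf}
We have $\mathbb{L}_{BH}=\mathfrak{h}^\vee[-1]$. So the Hodge filtration
on $\A(BH)$, which is complete, has graded pieces
$R\Gamma(BH,\op{Sym}^p\mathfrak{h}^\vee)[4-2p]$ for $p\geq2$. The $p$-th
piece lies in degrees $\geq 2p-4$.
\end{pf}

Let $W$ be open and simplicial. A point $\rho$ of $L(W)$ gives a local
system on $W-D$, and we consider the sheaf
$$
\V_\rho:=\iota_*\op{ad}\rho
$$
on $W$. The form $\kappa$ defines a pairing
$\V_\rho\otimes\V_\rho\to\iota_*K=K$.

\begin{prop}\label{forms}
There is a map $\theta:C_\bullet(W,k)\to\A(L(W))$ with the following
property. At each point $\rho$ we have
$\tg_\rho L(W)\simeq R\Gamma(W,\V_\rho)$, and the induced map
$C_\bullet(W,k)\to(\tg_\rho L(W)^{\otimes2})^\vee$ is the transpose of the
cup product
$$
R\Gamma(W,\V_\rho)\otimes R\Gamma(W,\V_\rho)\longrightarrow R\Gamma(W,K).
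$$
The map $\theta$ and these identifications are natural in $W$.
\end{prop}
\begin{pf}
The restrictions of $\kappa$ to the $\g_{I(\sigma)}$ are classes in
$H^0\A(B_\sigma)$, compatible with pull-back. By Lemma~\ref{bh} we have
$H^0\A(B_\sigma)\simeq\tau_{\leq0}\A(B_\sigma)$. So these classes define a
map of diagrams from the constant diagram $k$ to
$\sigma\mapsto\A(B_\sigma)$. We let $\theta$ be the composite
$$
C_\bullet(W,k)\simeq\colim_{\sigma\subset W}k\longrightarrow
\colim_{\sigma\subset W}\A(B_\sigma)\longrightarrow\A(L(W)).
$$

The map $B_\sigma\to Loc_G(T_\sigma)$ identifies $\tg_\rho B_\sigma$, the
Lie algebra of the centralizer, with
$H^0(T_\sigma,\op{ad}\rho)=\V_\rho(U_\sigma)$. By Lemma~\ref{tori} this is
also the stalk of $\V_\rho$ at every point of $\sigma$, so $\V_\rho$ is
constant on each simplex. Such a sheaf has no higher cohomology on open
stars \cite[\S 8.1]{ks}. Since tangent complexes commute with finite
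limits,
$$
\tg_\rho L(W)\simeq\lim_{\sigma\subset W}R\Gamma(U_\sigma,\V_\rho)
\simeq R\Gamma(W,\V_\rho).
$$
By naturality of the underlying bilinear form, $\theta$ induces the
transpose of
$$
\big(\lim_\sigma\V_\rho(U_\sigma)\big)^{\otimes2}\longrightarrow
\lim_\sigma\big(\V_\rho(U_\sigma)^{\otimes2}\big)
\xrightarrow{\ \kappa\ }\lim_\sigma K .
$$
This is the cup product, because cup products commute with restriction
to the $U_\sigma$. Every map used is the limit or colimit of a map of
diagrams, which gives naturality in $W$.
\end{pf}

\section{Lagrangian structures from duality}\label{sec:2}

We use the definitions of \cite{ptvv}. A closed $2$-form $\omega$ of
degree $n$ on $F'$ is \emph{\bfseries symplectic} if it induces an
equivalence $\mathbb{T}_{F'}\simeq\mathbb{L}_{F'}[n]$. A
\emph{\bfseries Lagrangian structure} on $f:F\to F'$ is then a
null-homotopy of $f^*\omega$ which induces an equivalence
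$\mathbb{T}_{F/F'}\simeq\mathbb{L}_F[n-1]$. These complexes are perfect,
so both conditions can be checked at points.

\subsection{Strict pairs and self-duality}

Let $\lambda_I$ be a commuting tuple and $r=|I|$. Consider the local system
on $(\CC^*)^I$ with fiber $\g$ and monodromies $\op{Ad}(\lambda_i)$, and
let $\V_I$ be its underived direct image to $\CC^I$. This is the local
model for the sheaves $\V_\rho$.

\begin{df}
The tuple $\lambda_I$ is \emph{\bfseries admissible} if
$H^q(S^{2r-1},\V_I)=0$ for $0<q<2r-1$, where $S^{2r-1}\subset\CC^I$ is the
unit sphere. An open simplicial subset $W$ is \emph{\bfseries admissible}
if $\lambda_{I(x)}$ is admissible for all $x\in W$.
\end{df}

For $r\leq1$ the condition is empty. For $r=2$, Pantev and To\"en consider
the $(-1)$-shifted symplectic stack
$$
F_{12}:=[G_1/G_1]\times_{Loc_G(S^1\times S^1)}[G_2/G_2],
$$
formed with the maps $g\mapsto(\lambda_1,g)$ and $g\mapsto(g,\lambda_2)$.
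They call the commuting pair $(\lambda_1,\lambda_2)$
\emph{\bfseries strict} if the map $BG_{12}\to F_{12}$ that it defines is
Lagrangian \cite[Definition~4.6]{pt}.

\begin{lem}\label{strict}
A strict pair is admissible.
\end{lem}
\begin{pf}
Cut $S^3$ along the torus $|z_1|=|z_2|$ into two solid tori. The sheaf
$\V_{12}$ has the same cohomology on each solid torus as on its core
circle $z_i=0$. On that circle it is the local system $\g_i$, with
monodromy given by the other element of the pair. By Mayer--Vietoris,
$$
R\Gamma(S^3,\V_{12})\simeq
R\Gamma(S^1,\g_1)\times_{R\Gamma(S^1\times S^1,\g)}R\Gamma(S^1,\g_2)
\simeq\tg_{(\lambda_1,\lambda_2)}F_{12}.
$$
A Lagrangian structure on $BG_{12}\to F_{12}$ gives a fiber sequence
$\g_{12}\to\tg_{(\lambda_1,\lambda_2)}F_{12}\to\g_{12}^\vee[-3]$. So there
is no cohomology in degrees $1$ and $2$.
\end{pf}

Verdier duality \cite[Chapter~III]{ks} says that for a sheaf of
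$K$-vector spaces $\mathcal{E}$ on an oriented $2d$-manifold $U$,
evaluation and integration give an equivalence
$R\op{Hom}(\mathcal{E},K)\simeq R\Gamma_c(U,\mathcal{E})^\vee[-2d]$.

\begin{prop}\label{dual}
If $W$ is admissible, then for every point $\rho$ of $L(W)$ the pairing
$$
R\Gamma_c(W,\V_\rho)\otimes R\Gamma(W,\V_\rho)\longrightarrow K[-2d],
\qquad (a,b)\longmapsto\int_W\kappa(a\cup b),
$$
is perfect.
\end{prop}
\begin{pf}
The complex $R\Gamma(W,\V_\rho)$ is finite dimensional. So by Verdier
duality it is enough to show that $\V_\rho\to R\mathcal{H}om(\V_\rho,K)$
is an equivalence. In degree zero this is adjunction:
$$
\mathcal{H}om(\V_\rho,K)=\mathcal{H}om(\V_\rho,\iota_*K)
=\iota_*\mathcal{H}om(\op{ad}\rho,K)=\V_\rho .
$$
For $q>0$ the sheaf $\mathcal{E}xt^q(\V_\rho,K)$ is associated to the
presheaf $U\mapsto H_c^{2d-q}(U,\V_\rho)^\vee$. Take for $U$ a coordinate
polydisc centered at $x$, and put $I=I(x)$ and $r=|I|$. Then
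$U\cong\CC^I\times\CC^{d-r}$, and $\V_\rho$ is the pull-back of
$\V_I\otimes K$. We are reduced to showing that
\begin{equation}\label{eq:vanish}
H_c^m(\CC^I,\V_I)=0\qquad\text{for } m<2r .
\end{equation}
This is clear for $r=0$. For $r\geq1$ the sheaf $\V_I$ is constant on open
rays and has stalk $\g_I$ at the origin, so there is a fiber sequence
$$
R\Gamma_c(\CC^I,\V_I)\longrightarrow\g_I\longrightarrow
R\Gamma(S^{2r-1},\V_I).
$$
The second map is an isomorphism on $H^0$, both sides being the monodromy
invariants. Thus \eqref{eq:vanish} is equivalent to the admissibility of
$\lambda_I$.
\end{pf}

\subsection{The boundary at infinity of an open set}

Let $C$ be a union of some of the $D_I$, possibly $\varnothing$ or $\Xb$.
Let $f_C:\Xb\to[0,1]$ be affine on closed simplices, equal to $0$ at the
vertices in $C$ and to $1$ at the others. Since we work in a barycentric
subdivision, $C=f_C^{-1}(0)$. The open simplicial subsets
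$$
N(C):=\{f_C<1\},\qquad E(C):=\{0<f_C<1\}=N(C)-C
$$
are the regular neighborhood of $C$ and the punctured one. Each point of
$E(C)$ lies on a unique open segment, contained in one simplex, which runs
from $f_C^{-1}(0)$ to $f_C^{-1}(1)$. Hence
$$
E(C)\cong\Sigma\times(0,1),
$$
with $\Sigma$ compact and with second coordinate $f_C$. A sheaf
$\mathcal{E}$ on $E(C)$ which is constant on simplices is pulled back from
$\Sigma$. Therefore its cohomology does not change when $(0,1)$ is
replaced by a subinterval, and the orientation class $e\in H^1_c((0,1))$
gives an equivalence
\begin{equation}\label{eq:e}
e\cup-\ :\ R\Gamma(E(C),\mathcal{E})\simeq R\Gamma_c(E(C),\mathcal{E})[1].
\end{equation}
We denote by $[E(C)]\in H_{2d-1}(E(C),k)$ the class
$a\mapsto\int_{E(C)}e\cup a$.

Now take two such unions $C'\subset C$, so that $f_C\leq f_{C'}$, and put
$$
W:=N(C)-C',\qquad \partial W:=E(C)\sqcup E(C').
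$$
Both $E(C)$ and $E(C')$ are open in $W$, so there is a map
$\partial W\to W$. Relative chains and cochains refer to the cone of this
map.

\begin{lem}\label{collar}
For a sheaf $\mathcal{E}$ on $W$ which is constant on simplices, there is
an equivalence, compatible with cup products,
$$
\op{fib}\big(R\Gamma(W,\mathcal{E})\to R\Gamma(\partial W,\mathcal{E})\big)
\simeq R\Gamma_c(W,\mathcal{E}).
$$
\end{lem}
\begin{pf}
The sets $W_\epsilon=\{f_C\leq1-\epsilon,\ f_{C'}\geq\epsilon\}$, for
$0<\epsilon<1/2$, are cofinal among the compact subsets of $W$. As
$f_C\leq f_{C'}$, their complements are disjoint unions
$$
W-W_\epsilon=\{1-\epsilon<f_C<1\}\sqcup\{0<f_{C'}<\epsilon\}.
$$
So the inclusion $W-W_\epsilon\to W$ lifts to $\partial W$, and the lift
only shrinks the interval $(0,1)$ in each of the two pieces. The map of
pairs $(W,W-W_\epsilon)\to(W,\partial W)$ is thus an isomorphism on
cohomology with coefficients in $\mathcal{E}$. Now let $\epsilon\to0$.
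\end{pf}

The proof shows that $\partial W$ represents the pro-homotopy type of the
complements of compact subsets of $W$. This is the boundary at infinity
as defined in \cite{pt}. For $(C,C')=(\Xb,D)$ we obtain $W=X$ and
$\partial X=E(D)$.

By the lemma, $\int_W$ is a class $[W]\in H_{2d}(W,\partial W;k)$. On each
piece of $\partial W$, the connecting map to $R\Gamma_c(W,k)[1]$ is
\eqref{eq:e} followed by extension by zero. The two pieces contribute
opposite signs, because they use opposite ends of $(0,1)$. Hence
$$
\partial[W]=[E(C)]-[E(C')].
$$
By Lemma~\ref{collar} and \eqref{eq:e}, each of these classes lies in the
top degree of its chain complex. So each determines a cycle up to a
contractible choice.

\subsection{Restriction to the boundary}

Put $\omega_C:=\theta([E(C)])$, a closed $2$-form of degree $3-2d$ on
$L(E(C))$.

\begin{thm}\label{lag}
Suppose that $W=N(C)-C'$ is admissible. Then $\omega_C$ and $\omega_{C'}$
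are symplectic, and the restriction map
$$
L(W)\longrightarrow L(\partial W):=L(E(C))\times L(E(C'))
$$
has a canonical Lagrangian structure for the form
$(\omega_C,-\omega_{C'})$.
\end{thm}
\begin{pf}
By naturality, $\theta$ induces a map
$$
C_\bullet(W,\partial W;k)\longrightarrow
\op{cofib}\big(\A(L(\partial W))\to\A(L(W))\big).
$$
The image of $[W]$ consists of the closed form
$\theta(\partial[W])=(\omega_C,-\omega_{C'})$ together with a
null-homotopy of its pull-back to $L(W)$. It remains to check
non-degeneracy.

At a point of $L(E(C))$, Proposition~\ref{forms} shows that $\omega_C$ is
the pairing $(a,b)\mapsto\int_{E(C)}\kappa((e\cup a)\cup b)$. This is
perfect by \eqref{eq:e} and by Proposition~\ref{dual} for the admissible
set $E(C)\subset W$. The same applies to $C'$.

At a point $\rho$ of $L(W)$, put $\tg=R\Gamma(W,\V_\rho)$ and
$\tg'=R\Gamma(\partial W,\V_\rho)$. The relative tangent complex is
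$\op{fib}(\tg\to\tg')[1]$. By the naturality in Proposition~\ref{forms},
the null-homotopy pairs it with the tangent complex through
$$
\op{fib}(\tg\to\tg')\otimes\tg\longrightarrow
\op{fib}(\tg\otimes\tg\to\tg'\otimes\tg')
\xrightarrow{\ \cup\ }C^\bullet(W,\partial W;K)
\xrightarrow{\ [W]\ }K[-2d].
$$
By Lemma~\ref{collar} this is the perfect pairing of
Proposition~\ref{dual}.
\end{pf}

\section{The Poisson structure and its symplectic leaves}\label{sec:3}

The symplectic part of the argument is complete. What remains is to
recognize the stacks of \cite{pt} among the $L(W)$.

\subsection{Divisors without triple points}

We first recall the definitions from \cite[\S 4]{pt}. As $x$ runs over
$D_I^o$, the stacks $Loc_G(\pi^{-1}x)$ form a locally constant family. The
substacks $BG_I$ of their truncations form another one,
$\widetilde{BG}_I$. Equivalently, this is $BG_I$ twisted by the torus
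bundle $\pi$, the torus acting through the central elements $\lambda_i$.
We write $\Gamma$ for derived stacks of sections.

Suppose that $D$ has no triple points, so that its singular locus is
$S=\bigsqcup_{i<j}D_{ij}$. Put $\partial_iX=\pi^{-1}(D_i^o)$ and
$\partial_{ij}X=\pi^{-1}(D_{ij})$. Let $\partial_jD_i^o$ be a punctured
regular neighborhood of $D_{ij}$ in $D_i$, and set
$$
Loc_G(\partial_iX,\lambda_i):=\Gamma(D_i^o,\widetilde{BG}_i),\qquad
Loc_G(\partial_{ij}X,\lambda_i):=\Gamma(\partial_jD_i^o,\widetilde{BG}_i).
$$
Let $\mathcal{F}$ be the limit of the diagram formed by all the maps
$Loc_G(\partial_iX,\lambda_i)\to Loc_G(\partial_{ij}X)$. For two
components it is
$Loc_G(\partial_1X,\lambda_1)\times_{Loc_G(\partial_{12}X)}
Loc_G(\partial_2X,\lambda_2)$. Finally let
\begin{align*}
\mathcal{H}&:=\prod_{i<j}Loc_G(\partial_{ij}X,\lambda_i)
\times_{Loc_G(\partial_{ij}X)}Loc_G(\partial_{ij}X,\lambda_j),\\
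\Lambda&:=\mathcal{F}\times_{\mathcal{H}}
\prod_{i<j}\Gamma(D_{ij},\widetilde{BG}_{ij}),\\
Loc_G(X,\{\lambda_i\})&:=Loc_G(X)\times_{Loc_G(\partial X)}\Lambda .
\end{align*}
All the maps are given by restricting local systems. The factors of
$\mathcal{H}$ are written $Loc_G(\partial_{ij}X,\{\lambda_i,\lambda_j\})$
in \cite{pt}. When $D$ is smooth,
$\Lambda=\prod_i\Gamma(D_i,\widetilde{BG}_i)$.

\begin{prop}\label{dict}
There are equivalences, compatible with the restriction maps,
\begin{gather*}
\mathcal{F}\simeq L(N(D)-S),\qquad \mathcal{H}\simeq L(E(S)),\\
\Lambda\simeq L(N(D)),\qquad Loc_G(X,\{\lambda_i\})\simeq L(\Xb).
\end{gather*}
\end{prop}
\begin{pf}
Let $Y$ be simplicial and open in $D_I^o$. By Lemma~\ref{tori} and
\eqref{eq:cover}, the diagram $\sigma\mapsto T_\sigma$ on $Y$ is the family
of fibers of $\pi^{-1}Y\to Y$. So $\sigma\mapsto B_\sigma$ is the family
$\widetilde{BG}_I$, and $L(Y)=\Gamma(Y,\widetilde{BG}_I)$.

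Let $N_I$ be the union of the open stars of the vertices lying in $D_I^o$.
In a barycentric subdivision, the sets $I(v)$ attached to the vertices $v$
of a simplex $\sigma$ form a chain with least element $I(\sigma)$. It
follows that $N_I$ and $N_J$ are disjoint unless $I$ and $J$ are nested,
and that
$$
N_i\cap D=D_i^o,\qquad N(S)=\bigsqcup N_{ij},\qquad
N(D)=N(S)\cup\bigsqcup N_i .
$$
We take $\partial_jD_i^o=D_i^o\cap N_{ij}$, and consider the four
inclusions $Y'\subset Y$ given by
$$
D_{ij}\subset N_{ij},\qquad D_i^o\subset N_i,\qquad
\partial_jD_i^o\subset N_i\cap N_{ij},\qquad D_i\cap N_{ij}\subset N_{ij}.
$$
In each case every simplex of $Y$ has a largest face in $Y'$. This face is
spanned by the vertices in $D_{ij}$ in the first case, and by those in
$D_i$ in the others. By cofinality $L(Y)\simeq L(Y')$, and by cofinality
and \eqref{eq:cover} also $\pi^{-1}Y'\simeq\pi^{-1}Y$. The first three
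cases give
\begin{gather*}
L(N_{ij})\simeq\Gamma(D_{ij},\widetilde{BG}_{ij}),\qquad
L(N_i)\simeq Loc_G(\partial_iX,\lambda_i),\\
L(N_i\cap N_{ij})\simeq Loc_G(\partial_{ij}X,\lambda_i),
\end{gather*}
as well as $N_{ij}-D\simeq\partial_{ij}X$ and $N_i-D\simeq\partial_iX$.
Moreover $\pi^{-1}(\partial_jD_i^o)$ is the interior of the manifold with
boundary $\pi^{-1}(D_i\cap N_{ij})$. So the last two cases show that
$(N_i\cap N_{ij})-D\to N_{ij}-D$ is a homotopy equivalence.

We now apply \eqref{eq:mv} four times. The cover of $N(D)-S$ by
$\bigsqcup N_i$ and $\bigsqcup(N_{ij}-D)$ gives $\mathcal{F}$. Its trace on
$E(S)$ gives $\mathcal{H}$. The cover of $N(D)$ by $N(D)-S$ and $N(S)$
gives $\Lambda$. The cover of $\Xb$ by $X$ and $N(D)$ gives
$Loc_G(X,\{\lambda_i\})$.
\end{pf}

\subsection{The theorem of Pantev and To\"en}

As in \cite{pt}, two general facts translate Lagrangian statements into
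Poisson language. Let $F'$ be $n$-shifted symplectic. A Lagrangian map
$F\to F'$ induces an $(n-1)$-shifted Poisson structure on $F$
\cite[Theorem~4.22]{ms}. If $F''\to F'$ is a second Lagrangian map, then
$F\times_{F'}F''$ is $(n-1)$-shifted symplectic \cite[Theorem~2.9]{ptvv}.
Such a fiber product is by definition a \emph{\bfseries generalized
symplectic leaf} of $F$ \cite[Definition~3.1]{pt}.

\begin{thm}\label{main}
The stack $Loc_G(\partial X)$ is $(3-2d)$-shifted symplectic, and the
following hold.
\begin{enumerate}
\item For any $D$, the map $Loc_G(X)\to Loc_G(\partial X)$ has a canonical
Lagrangian structure. It makes $Loc_G(X)$ a $(2-2d)$-shifted Poisson
stack.
\item If $D$ is smooth, then for arbitrary $\lambda_i$ the derived Artin
stack $Loc_G(X,\{\lambda_i\})$ is a $(2-2d)$-shifted generalized
symplectic leaf of $Loc_G(X)$.
\item If $D$ has no triple points, then for arbitrary $\lambda_i$
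commuting at the crossings, the map
$\mathcal{F}\to Loc_G(\partial X)\times\mathcal{H}$ has a natural
Lagrangian structure.
\item If in addition $(\lambda_i,\lambda_j)$ is strict whenever $i<j$ and
$D_{ij}\neq\varnothing$, then $\Lambda\to Loc_G(\partial X)$ has a natural
Lagrangian structure. Hence the derived Artin stack
$Loc_G(X,\{\lambda_i\})$ is a $(2-2d)$-shifted generalized symplectic leaf
of $Loc_G(X)$.
\end{enumerate}
\end{thm}
\begin{pf}
We have $L(X)=Loc_G(X)$ and $L(E(D))=Loc_G(\partial X)$, and
Proposition~\ref{dict} identifies the other stacks. Apply
Theorem~\ref{lag} in the following three cases.
$$
\begin{array}{c|c|c|c}
(C,C') & W & L(W)\to L(\partial W) & |I(x)| \text{ on } W\\ \hline
\rule{0pt}{3ex}(\Xb,D) & X & Loc_G(X)\to Loc_G(\partial X) & 0\\
(D,S) & N(D)-S & \mathcal{F}\to Loc_G(\partial X)\times\mathcal{H} & \leq1\\
(D,\varnothing) & N(D) & \Lambda\to Loc_G(\partial X) & \leq2
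\end{array}
$$
In the first two rows admissibility is an empty condition, and we get (1)
and (3). In the last row it follows from Lemma~\ref{strict}, and we get
(4). Statement (2) is the case $S=\varnothing$ of (4). The form on
$Loc_G(\partial X)$ is $-\omega_D$ in the first row and $\omega_D$ in the
others, and we change the sign of the forms and null-homotopies in the
last two rows to make them agree.
\end{pf}

\begin{rmk}
The triangulation does not affect the result. Any two subanalytic
triangulations have a common refinement. A simplex $\sigma'$ of a
refinement lies in a unique old simplex $\sigma$, and
$U_{\sigma'}\subset U_\sigma$ induces $B_\sigma\simeq B_{\sigma'}$. The
resulting maps between the old and the new stacks commute with $\theta$.
They are equivalences, since both sides are identified with the stacks in
Theorem~\ref{main}. The fundamental classes correspond because they are
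all given by the complex orientation.
\end{rmk}

\begin{rmk}
For $W\subset X$ the diagram $B_\sigma$ is constant, and $\theta$ is the
pull-back of $\kappa$ along the evaluation $W\times Loc_G(W)\to BG$. So the
structures in (1) are those of \cite{ptvv,ca}, and the Poisson structure
is the one considered in \cite{pt}. For a curve its bivector is the usual
map
$H^1(X,\op{ad}\rho)^\vee\simeq H^1_c(X,\op{ad}\rho)\to H^1(X,\op{ad}\rho)$.

The Lagrangians in $[G/G]$ are also implicit in $\theta$. For
$\sigma\subset D_i^o$ the space $T_\sigma$ is a circle up to homotopy. The
map $C_\bullet(T_\sigma)\to\A(Loc_G(T_\sigma))\to\A(B_\sigma)$ factors
uniquely through $k$, by Lemma~\ref{bh}. This factorization kills the
fundamental class of the circle, and so is the unique isotropic structure
on $BG_i\to[G/G]$, which is the one that \cite{pt} integrates.
\end{rmk}

\section{Beyond double intersections}\label{sec:4}

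Sections~\ref{sec:1} and~\ref{sec:2} place no restriction on the crossings
of $D$, so $L(\Xb)$ is always defined. Truncation commutes with limits.
Hence the truncation of $L(\Xb)$ is the stack of local systems on $X$ whose
tuple of local monodromies at each $x\in D$ lies in the orbit of
$\lambda_{I(x)}$.

\begin{cor}
Let $D$ be any simple normal crossings divisor. If $\lambda_I$ is
admissible whenever $D_I\neq\varnothing$, then $L(\Xb)$ is a
$(2-2d)$-shifted generalized symplectic leaf of $Loc_G(X)$. A commuting
tuple is admissible as soon as at most one of its entries fails to be
semi-simple.
\end{cor}
\begin{pf}
By \eqref{eq:mv} we have
$L(\Xb)=Loc_G(X)\times_{Loc_G(\partial X)}L(N(D))$, and Theorem~\ref{lag}
applies to $(C,C')=(D,\varnothing)$.

For the second claim we check \eqref{eq:vanish}, and we may assume that $k$
is algebraically closed. Decompose $\g$ into joint eigenspaces of the
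semi-simple entries. On each eigenspace all the monodromies but at most
one are scalars. The corresponding summand of $\V_I$ is therefore an
external tensor product of $r$ sheaves on $\CC$, each the direct image of
a local system on $\CC^*$. By the case $r=1$ of the computation in
Proposition~\ref{dual}, which is valid for any local system, each factor
has compactly supported cohomology only in degree $2$. The K\"unneth
formula gives \eqref{eq:vanish}.
\end{pf}

\end{document}
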